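# BRIDGES IN NETWORKS WITH MANY NODES: EXACT ASYMPTOTICS

Claude

*Autonomous unpublished manuscript*

Foley and McDonald [*Ann. Appl. Probab.* **15** (2005) 542–586] showed that the steady state of a two node network carries a factor $\ell^{-3/2}$ when one queue reaches a high level $\ell$ along a transient bridge. We obtain the exact asymptotics for any number $d+1$ of nodes. The factor becomes $\ell^{-p-d/2}$, where $p$ is the Brownian exit exponent of a cone determined by the covariance of the twisted walk. The other queues may make arbitrary bounded jumps, and the dynamics along the boundary need not be homogeneous. The harmonic function and the uniform Green function bounds, which were hypotheses of the earlier theory, are derived. The condition that excludes cascades is shown to be necessary as well as sufficient.

In modified Jackson networks with three nodes, every exponent in $[3,\infty)$ occurs. For the bathroom problem with three queues, the bridge exponent is $5/2$.

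## 1. Introduction

Section 2 introduces the twisted kernel and the bridge condition. In Section 3 we find the asymptotics of its Green function when the boundary kills. Section 4 shows that repeated visits to the boundary have a geometric cost, and Section 5 uses this to treat the full Green function. Our main result, Theorem 2, is in Section 6. It is applied to modified Jackson networks in Section 7 and to the bathroom problem in Section 8.

Let $\pi(\ell,y)$ be the steady state probability that node $0$ holds $\ell$ customers while the queue lengths at nodes $1,\dots,d$ form the vector $y$. If idle servers help node $0$ enough, an overload there keeps all the other queues away from zero. Foley and McDonald [9] call such a path a bridge. Their Theorem 4 expresses $\pi(\ell,y)$ through a Green function, under hypotheses on that function. Their Theorem 5 evaluates it when $d=1$ and the second queue has nearest neighbor steps. We prove, for every $d$, that

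$$
\pi(\ell,y)\sim C\,\ell^{-\gamma}e^{-\alpha\ell}e^{-\beta\cdot y}H^*(y),\qquad \gamma=p+\frac d2. \tag{1}
$$

When $d\ge2$, the exponent $\gamma$ can vary continuously with the parameters of the network.

For two nodes, the subject has been developed in great detail by complex variable and matrix methods. Kobayashi and Miyazawa [13] and Li and Zhao [14] treat nearest neighbor walks. Ozawa and Kobayashi [19] add a finite phase, and Ignatiouk-Robert [11] allows unbounded upward jumps. Much less is known for more nodes; see the survey [16]. The positive recurrent, or jitter, case gives purely exponential asymptotics [8, 15], and Ozawa [18] gives a one-sided bound on the exponential rate in general. We know of no earlier exact asymptotics for a steady state in which two or more interacting queues form a bridge.

The probabilistic input is the theory of random walks in cones of Denisov and Wachtel [4, 5]. Nguyen and Wachtel [17] recently treated walks in a quadrant with drift along an axis. In those papers the walk dies at the boundary. A network survives there and may return arbitrarily often. For $d\ge2$ the boundary of the Markovian state space is infinite, so these returns are no longer described by a finite matrix. Controlling them is the main step of the proof.

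We do not treat the borderline of the bridge condition, which gives $\ell^{-1/2}$ in [9]. Nor do we treat networks in which some queues jitter while others form a bridge.

## 2. Markov additive processes and the twisted kernel

Let $\hat S=\mathbb Z_+^d$, where $d\ge1$. A point of $\mathbb Z\times\hat S$ is written $z=(z_0,\hat z)$. We use $|\cdot|$ for the maximum norm, and put $\mathbf 1=(1,\dots,1)$ and $\underline y=\min_i y_i$. If a kernel $A$ on $\mathbb Z\times\hat S$ is invariant under shifts of the additive coordinate $z_0$, put

$$
A_x(y,y')=A((0,y),(x,y')),\qquad \hat A=\sum_xA_x .
$$

Fix an integer $L\ge1$ and define the following subsets of $\hat S$:

$$
I=\{\underline y\ge L\},\qquad \partial=\{\underline y<L\},\qquad \Lambda=\{\underline y<2L\}.
$$

The letters $c$ and $C$ denote positive constants that depend only on the model and may change from line to line.

Let $K^\infty$ be a Markov additive probability kernel on $\mathbb Z\times\hat S$ with the following properties.

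**A0.** A step changes each coordinate of $\hat z$ by at most $L$. Whenever $\hat z\in I$, the step has a fixed law $q_0$ on $\mathbb Z^{1+d}$, with $q_0(0)>0$.

**A1.** There are $n_0$ and $\varepsilon_0>0$ such that $\max_{n\le n_0}(K^\infty)^n(z,w)\ge\varepsilon_0$ whenever $z$ and $w$ differ by one unit in one coordinate.

**A2.** Let $R^+(\theta)=\sum_vq_0(v)e^{\theta\cdot v}$, where $\theta=(\theta_0,\dots,\theta_d)$. There is a point $\theta=(\alpha,\beta)$ with $\alpha>0$ at which

$$
R^+(\theta)=1,\qquad \frac{\partial R^+}{\partial\theta_i}(\theta)=0\quad(1\le i\le d). \tag{2}
$$

Moreover, $\sup_z\sum_wK^\infty(z,w)e^{\alpha'(w_0-z_0)}<\infty$ for some $\alpha'>\alpha$.

The requirement $q_0(0)>0$ is harmless, because averaging a kernel with the identity does not change its steady state. Define the twisted kernel and the twisted step law by

$$
J(z,w)=K^\infty(z,w)e^{\theta\cdot(w-z)},\qquad q(v)=q_0(v)e^{\theta\cdot v}.
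$$

By A1, applied far from the boundary, the walk with step law $q$ is irreducible and aperiodic on $\mathbb Z^{1+d}$. By (2) its mean has the form $(m,0,\dots,0)$. Strict convexity and $R^+(0)=R^+(\theta)$ give $\alpha m=\theta\cdot\nabla R^+(\theta)>0$, so $m>0$. Let $\Sigma$ be the covariance matrix of the last $d$ coordinates of a step. It is nonsingular.

Up to a constant factor, there is one positive function $u$ on $(0,\infty)^d$ that vanishes on the boundary and satisfies $\sum_{i,j}\Sigma_{ij}\partial_i\partial_ju=0$. It is homogeneous of some degree $p>0$, and we set $\gamma=p+d/2$. If $d=1$, then $p=1$. If $d\ge2$, then

$$
p=\sqrt{\lambda+(d/2-1)^2}-(d/2-1),
$$

where $\lambda$ is the principal Dirichlet eigenvalue of the part of the unit sphere lying in $\Sigma^{-1/2}(0,\infty)^d$. For $d=2$ this gives $p=\pi/\arccos(-\rho)$, where $\rho$ is the correlation coefficient of $\Sigma$; see [4].

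**A3** (bridge condition). There are $g:\hat S\to(0,\infty)$ and $\kappa\in(0,1)$ such that $\hat Jg\le g$ on $I$ and $\hat Jg\le(1-\kappa)g$ on $\partial$.

For $d=L=1$ and $g\equiv1$, this is the transient bridge condition $R^-<R^+$ of [9]. Its sharpness is discussed in Section 6.1.

Write $J=Q+B$. Here $Q$ consists of the steps whose Markovian part both starts and ends in $I$, and $B$ consists of the remaining steps, which we call boundary steps. By A0 and A2 there is an $\varepsilon>0$ such that

$$
B_x(y,y')\le Ce^{-\varepsilon|x|}\,1\{y,y'\in\Lambda,\ |y-y'|\le L\}. \tag{3}
$$

The law $q$ also has exponential tails. Put $s=(1-\kappa)^{-1/2}>1$. After dividing $g$ by $s$ on $\partial$, we obtain from A3 that

$$
(\hat Q+s\hat B)g\le g. \tag{4}
$$

We use the following criterion of Vere-Jones [21]. An irreducible nonnegative matrix $A$ admits a positive solution of $Ag\le g$ if and only if $\limsup_nA^n(y,y)^{1/n}\le1$.

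A star denotes time reversal: $A^*_x$ is the transpose of $A_x$. Thus $Q^*$ is the killed walk with step law $q(x,-v)$, $v\in\mathbb Z^d$, which has the same $m$ and $\Sigma$. The kernel $B^*$ satisfies (3). By the criterion, the starred form of (4) has a positive solution. By A1, both $\hat J$ and $\hat J^*$ connect neighboring points within $n_0$ steps with weight at least $c$. Sections 3 and 4 use no other properties, so every statement there has a starred version.

## 3. Asymptotics of the Green function when the boundary kills

Let $(X_n,Y_n)$ be the random walk with step law $q$ and $X_0=0$. Put $\tau=\min\{n\ge0:Y_n\notin I\}$ and $G^0=\sum_{n\ge0}Q^n$. We quote two results of Denisov and Wachtel [4]. For general convex cones, see Theorem 1, Corollaries 2 and 3, and Section 3 of [5].

(i) The limit $V(y)=\lim_nn^{p/2}P_y(\tau>n)$ exists. It satisfies $\hat QV=V$ and $V(y)\le C(1+|y|)^p$, and $t^{-p}V(t\mathbf 1)$ has a positive limit as $t\to\infty$.

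(ii) Suppose $V(y)>0$. The law of $Y_n/\sqrt n$ given $\tau>n$ converges weakly to the density $\psi(\xi)$ proportional to $u(\xi)e^{-\xi\cdot\Sigma^{-1}\xi/2}$. Also, $n^{(p+d)/2}\hat Q^n(y,y')$ is bounded away from zero for large $n$ when $y'/\sqrt n$ stays in a compact subset of $(0,\infty)^d$.

Translating paths shows that $V$ is nondecreasing in each coordinate. Fix an integer $L_1\ge L$ with $V(L_1\mathbf 1)>0$ and $V^*(L_1\mathbf 1)>0$, and put $U(y)=V(y+L_1\mathbf 1)$. Then $V\le U$ and

$$
c(1+\underline y)^p\le U(y)\le C(1+|y|)^p. \tag{5}
$$

For every integer $t\ge0$, the process $U(Y_{n\wedge\tau}+t\mathbf 1)$ is a positive martingale.

**PROPOSITION 1.** *For all $\ell\in\mathbb Z$ and $y,y'\in\hat S$,*

$$
G^0_\ell(y,y')\le C\,U(y)U^*(y')(1+|\ell|)^{-\gamma}. \tag{6}
$$

*For fixed $y,y'$, we have $\ell^\gamma G^0_\ell(y,y')\to c_0V(y)V^*(y')$ as $\ell\to\infty$. Here*

$$
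c_0=\frac{(3m)^\gamma}{m}\iint\psi(\xi)\Phi^+(\xi,\xi')\psi(\xi')\,d\xi\,d\xi'>0,
$$

*where $\Phi^+$ is the time one transition density of Brownian motion with covariance $\Sigma$, killed on leaving $(0,\infty)^d$.*

Three lemmas precede the proof. The first is a Harnack inequality with a polynomial constant.

**LEMMA 1.** *There is an $N$ such that*

$$
\phi(y')\le C(1+|y-y'|)^N\phi(y),\qquad y,y'\in\hat S,
$$

*whenever $\phi=U$ or $\phi$ is a nonnegative solution of $\hat J\phi\le\phi$.*

PROOF. First suppose only that $\phi\ge0$ and $\hat Q\phi\le\phi$, and let $\underline y,\underline y'\ge L_1$. Put $t=\max(t_0,|y-y'|)$, where $t_0$ is a large fixed integer, and put $y''=y+2t\mathbf 1$. Both $y''-y$ and $y''-y'$ lie in $[t,3t]^d$. By translation and (ii),

$$
\hat Q^{t^2}(y,y'')\ge\hat Q^{t^2}(L_1\mathbf 1,L_1\mathbf 1+y''-y)\ge ct^{-p-d}.
$$

The reversed walk gives the same bound for $\hat Q^{t^2}(y'',y')$. Hence $\phi(y)\ge ct^{-2(p+d)}\phi(y')$.

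Taking $\phi=V$ proves the assertion for $U$. If $\hat J\phi\le\phi$, then $\hat Q\phi\le\phi$, and A1 gives $c\phi(y)\le\phi(y+L_1\mathbf 1)\le C\phi(y)$. This proves the other assertion. □

For integers $t\ge1$, let $\sigma_t=\min\{n\ge0:\underline Y_n\ge t\}$. Any given coordinate of $Y$ falls by at least $t$ within $t^2$ steps with probability at least $c$. Applying this to the smallest coordinate in successive blocks of $t^2$ steps gives

$$
P_y(\tau\wedge\sigma_t>n)\le Ce^{-cn/t^2}. \tag{7}
$$

Bounds of the next kind appear in [6, 20]. We include a short proof for the orthant.

**LEMMA 2.** *For all $y$ and $n\ge1$, $P_y(\tau>n)\le CU(y)n^{-p/2}$.*

PROOF. We may assume $y\in I$, so $\sigma_1=0$. Optional stopping and (5) give $P_y(\sigma_t<\tau)\le CU(y)t^{-p}$. Choose $k$ with $4^k\le n<4^{k+1}$. If $n<\tau\le\sigma_{2^k}$, then for some $j<k$,

$$
\tau\wedge\sigma_{2^{j+1}}-\tau\wedge\sigma_{2^j}>n2^{j-k}.
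$$

This forces $\sigma_{2^j}<\tau$. The strong Markov property and (7) now give

$$
P_y(\tau>n)\le CU(y)\Big(2^{-kp}+\sum_{0\le j<k}2^{-jp}e^{-c2^{k-j}}\Big)\le CU(y)2^{-kp}.\qquad\square
$$

Let $\Gamma(x,v)=\sum_nP(X_n=x,\ Y_n-Y_0=v)$ be the Green function of the walk without killing.

**LEMMA 3.** *We have*

$$
\Gamma(x,v)\le C\,1\{x\ge1\}\,x^{-d/2}e^{-c|v|^2/x}+Ce^{-c(|x|+|v|)}. \tag{8}
$$

*If $a\to\infty$, $x/(ma)\to1$, $y/\sqrt a\to\xi$ and $y'/\sqrt a\to\xi'$, with $\xi,\xi'\in(0,\infty)^d$, then*

$$
a^{d/2}G^0_x(y,y')\to\Phi^+(\xi,\xi')/m. \tag{9}
$$

PROOF. For $n\ge1$ and $r=|(x-nm,v)|$,

$$
P(X_n=x,\ Y_n-Y_0=v)\le Cn^{-(d+1)/2}e^{-cr^2/(n+r)}. \tag{10}
$$

Indeed, one of the two halves of the path deviates from its mean by at least $r/2$. Apply Bernstein's inequality to that half and the local central limit theorem to the other.

Suppose $x\ge1$ and $x/2\le nm\le2x$. The probability in (10) vanishes unless $|v|\le Ln$, so it is at most

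$$
Cx^{-(d+1)/2}\exp\{-c((x-nm)^2+|v|^2)/x\}.
$$

In all other cases $r\ge c(n+|x|+|v|)$. Summing over $n$ proves (8).

Let $\Phi_t$ be the centered normal density with covariance $t\Sigma$ if $t>0$, and let $\Phi_t=0$ if $t\le0$. If $x/(ma)\to t$ and $v/\sqrt a\to\xi$, with $(t,\xi)\ne(0,0)$, then

$$
a^{d/2}\Gamma(x,v)\to\Phi_t(\xi)/m. \tag{11}
$$

For $t\le0$ this follows from (8). For $t>0$, the local central limit theorem turns the sum over $n$ into a Riemann sum, dominated by the bounds just obtained. That sum integrates out the additive coordinate of the limiting normal density. The factor $1/m$ comes from the spacing of the points $x-nm$.

Now take $x,y,y'$ as in (9). By the strong Markov property,

$$
G^0_x(y,y')=\Gamma(x,y'-y)-E_y\Gamma(x-X_\tau,\,y'-Y_\tau).
$$

Let $W$ be Brownian motion with covariance $\Sigma$ started at $\xi$, and let $\zeta$ be its exit time from the orthant. By Donsker's theorem and the law of large numbers, $(X_\tau/(ma),Y_\tau/\sqrt a)$ converges in law to $(\zeta,W_\zeta)$. Since $|y'-Y_\tau|\ge\underline y'-L$, which is of order $\sqrt a$, the variable $a^{d/2}\Gamma(x-X_\tau,y'-Y_\tau)$ is bounded by (8). Hence (11) gives

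$$
m\,a^{d/2}G^0_x(y,y')\to\Phi_1(\xi'-\xi)-E\Phi_{1-\zeta}(\xi'-W_\zeta)=\Phi^+(\xi,\xi').\qquad\square
$$

PROOF OF PROPOSITION 1. Since $G^0_\ell(y,y')\le\Gamma(\ell,y'-y)$ and $U,U^*\ge c$, the bound (8) lets us assume that $\ell$ is large. We split the path and reverse its last part, as in the local limit theorems of [4]. With $a=\lfloor\ell/(3m)\rfloor$,

$$
G^0=\sum_{n<2a}Q^n+Q^aG^0Q^a.
$$

By Bernstein's inequality, the first sum contributes at most $Ce^{-c\ell}$ to $G^0_\ell(y,y')$. Let $(X^*,Y^*)$ be an independent reversed walk started at $(0,y')$, with exit time $\tau^*$. The second term contributes

$$
E\big[G^0_{D}(Y_a,Y^*_a);\ \tau>a,\ \tau^*>a\big],\qquad D=\ell-X_a-X^*_a. \tag{12}
$$

We have $P(D<\ell/4)\le Ce^{-c\ell}$. By (8), the integrand is always bounded, and it is at most $C\ell^{-d/2}$ when $D\ge\ell/4$. Therefore

$$
G^0_\ell(y,y')\le C\ell^{-d/2}P_y(\tau>a)P_{y'}(\tau^*>a)+Ce^{-c\ell}.
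$$

Together with Lemma 2, this proves (6). It also proves the limit when $V(y)V^*(y')=0$.

Otherwise, the event $\{\tau>a,\tau^*>a\}$ has probability asymptotic to $V(y)V^*(y')a^{-p}$. Conditioning on it leaves exponentially small probabilities exponentially small. So under the conditioning, $D/(ma)\to1$ in probability and the event $D<\ell/4$ is negligible. By (ii), $Y_a/\sqrt a$ and $Y_a^*/\sqrt a$ converge to independent variables with density $\psi$. Applying (9) and bounded convergence in (12) gives the limit. □

## 4. Spectral radius of the boundary kernel

Let $T=\hat G^0\hat B$. The entry $T^k(y,y')$ is the twisted weight of the paths from $y$ whose $k$th boundary step ends at $y'$. Inequality (4) controls $T$ relative to $g$, but (6) requires control relative to $U$. These two functions need not be comparable.

**PROPOSITION 2.** *There is a $\varrho<1$ such that $T^kU\le C\varrho^kU$ for all $k\ge0$.*

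The proof rests on the following estimate for late visits to the boundary layer.

**LEMMA 4.** *For all $n\ge0$,*

$$
\sum_{j\ge n}\hat Q^j(1_\Lambda U)\le C(1+n)^{-1/6}U.
$$

PROOF. We first show that, for all integers $t\ge1$,

$$
U(y)\le Ct^{-1/2}U(y+t\mathbf 1)\quad\text{if }y\in\partial, \tag{13}
$$

$$
U(y+t\mathbf 1)\le CU(y)\quad\text{if }\underline y\ge t. \tag{14}
$$

For bounded $t$, both follow from Lemma 1. To prove (13), put $j=\lfloor t/L\rfloor$. Harmonicity and monotonicity of $V$ give

$$
U(y)=E_{y+L_1\mathbf 1}[V(Y_j);\tau>j]\le U(y+t\mathbf 1)\,P_{y+L_1\mathbf 1}(\tau>j).
$$

One coordinate of the starting point is below $L+L_1$. The classical bound for a centered one-dimensional walk shows that the last probability is at most $Cj^{-1/2}$.

To prove (14), consider the event that every coordinate of $Y-Y_0$ stays above $-t/2$ up to time $t^2$ and is at least $t$ at that time. By Donsker's theorem, it has probability at least $c$ for large $t$. On this event $\tau>t^2$ and $U(Y_{t^2})\ge U(y+t\mathbf 1)$. The martingale property gives (14).

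Next we claim that

$$
E_y[U(Y_\tau);\tau>n]\le C(1+n)^{-1/6}U(y). \tag{15}
$$

Put $t=\lceil(1+n)^{1/3}\rceil$. We use, in order, (13), optional stopping, (14) and optional stopping again:

$$
\begin{aligned}
E_y[U(Y_\tau);\sigma_t<\tau]
&\le Ct^{-1/2}E_y[U(Y_\tau+t\mathbf 1);\sigma_t<\tau]\\
&\le Ct^{-1/2}E_y[U(Y_{\sigma_t}+t\mathbf 1);\sigma_t<\tau]\\
&\le Ct^{-1/2}E_y[U(Y_{\sigma_t});\sigma_t<\tau]\le Ct^{-1/2}U(y).
\end{aligned}
$$

By Lemma 1 and (7),

$$
E_y[U(Y_\tau);n<\tau\le\sigma_t]\le CU(y)\sum_{j>n}j^Ne^{-cj/t^2}.
$$

The last sum decays faster than any power of $n$. This proves (15).

The lemma is immediate at points of $\partial$, so let $y\in I$. From any $y'\in\Lambda\cap I$, the walk leaves $I$ within $L$ steps with probability at least $c$. By Lemma 1, $U(y')\le CE_{y'}[U(Y_\tau);\tau\le L]$. Hence

$$
\hat Q^j(1_\Lambda U)(y)\le CE_y[U(Y_\tau);\ j<\tau\le j+L].
$$

Sum over $j\ge n$ and apply (15). □

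PROOF OF PROPOSITION 2. The truncation below is in the spirit of the spectral invariance theorems for kernels with polynomial decay off the diagonal [1, 12].

For a nonnegative matrix $A$, let $\|A\|=\sup_yAU(y)/U(y)$. This norm is submultiplicative. By (3) and Lemma 1, $\hat BU\le C1_\Lambda U$, so Lemma 4 gives $\|T\|<\infty$.

For $r\ge1$, write $T=T_r+T_r'$, where $T_r$ keeps the entries with $|y-y'|\le r$. Only the terms $\hat Q^j\hat B$ with $(j+1)L>r$ contribute to $T'_r$. Thus Lemma 4 gives

$$
\|T'_r\|\le Cr^{-1/6}.
$$

Iterating (4) gives $sTg\le g$, so $T_r^kg\le s^{-k}g$. The matrix $T_r^k$ has range at most $kr$. Applying Lemma 1 to both $U$ and $g$, we get

$$
\|T_r^k\|\le C(1+kr)^{2N}s^{-k}.
$$

Decomposing $T^k$ at its first factor $T_r'$ now yields

$$
\|T^k\|\le C(1+kr)^{2N}s^{-k}+Cr^{-1/6}\sum_{j<k}\|T^j\|\,\|T^{k-1-j}\|. \tag{16}
$$

Let $\varrho_0=\lim_k\|T^k\|^{1/k}$. Choose $\delta>0$ with $e^{2N\delta}<s$, and take $r=e^{\delta k}$ in (16). Taking $k$th roots and letting $k\to\infty$ gives

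$$
\varrho_0\le\max\{e^{2N\delta}/s,\ e^{-\delta/6}\varrho_0\}.
$$

Hence $\varrho_0<1$, and any $\varrho\in(\varrho_0,1)$ will do. □

## 5. The $h$-transform and the asymptotics of the Green function

Let $G=\sum_nJ^n$ and $T^*=(\hat B\hat G^0)^{\mathsf T}$. Define

$$
H=\sum_{k\ge0}T^kV,\qquad H^*=\sum_{k\ge0}(T^*)^kV^*. \tag{17}
$$

**THEOREM 1.** *Assume A0–A3. Then $\hat JH=H$ and $cU\le H\le CU$, and the starred statements also hold. For all $\ell\in\mathbb Z$ and $y,y'\in\hat S$,*

$$
G_\ell(y,y')\le C\,H(y)H^*(y')(1+|\ell|)^{-\gamma}. \tag{18}
$$

*For fixed $y,y'$,*

$$
\lim_{\ell\to\infty}\ell^\gamma G_\ell(y,y')=c_0H(y)H^*(y'). \tag{19}
$$

PROOF. Since $V\le U$, Proposition 2 gives $H\le CU$. From $H=V+\hat G^0\hat BH$ and $\hat QV=V$, we get $\hat QH=H-\hat BH$. That is, $\hat JH=H$. By Lemma 1,

$$
H(y)\ge cH(y+L_1\mathbf 1)\ge cU(y).
$$

The starred statements follow in the same way.

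For the rest, we show that a single excursion accounts for nearly all of the displacement. This principle comes from the theory of subexponential sums [2] and is familiar in pinning models [10].

Write $G=\sum_kG^{(k)}$, where $G^{(k)}=(G^0B)^kG^0$. The entry $G^{(k)}_\ell(y,y')$ is a sum over the intermediate Markovian states and over the additive displacements $x_1,\dots,x_{2k+1}$ of the factors, subject to $\sum_jx_j=\ell$. Classify the terms by the first index $j$ at which $|x_j|$ is largest. For this index,

$$
(1+|x_j|)^{-\gamma}\le(2k+1)^\gamma(1+|\ell|)^{-\gamma}. \tag{20}
$$

Suppose $j=2i+1$, so the factor is $G^0$. Bound it by (6) and (20), and sum freely over all the other displacements. By Proposition 2 and its starred version, the class contributes at most $(1+|\ell|)^{-\gamma}$ times

$$
C(2k+1)^\gamma\,(T^iU)(y)\,((T^*)^{k-i}U^*)(y')\le C(2k+1)^\gamma\varrho^kU(y)U^*(y').
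$$

Suppose $j$ is even, so the factor is $B$. By (3),

$$
B_x(v,v')\le C(1+|x|)^{-\gamma}(1_\Lambda U)(v)\,(1_\Lambda U^*)(v').
$$

Lemma 4 gives $\hat G^0(1_\Lambda U)\le CU$, and the same holds with stars. This absorbs the two adjacent factors $G^0$, and we obtain the same bound as before. Summing over $j$ gives

$$
(1+|\ell|)^\gamma G^{(k)}_\ell(y,y')\le C(2k+1)^{\gamma+1}\varrho^kU(y)U^*(y').
$$

The right side is summable in $k$, which proves (18).

Now fix $k$, $j$, the intermediate states and all displacements other than $x_j$. As $\ell\to\infty$, the index $j$ eventually is the one selected. By Proposition 1, $\ell^\gamma$ times the $j$th factor, evaluated at $(v,v')$, tends to $c_0V(v)V^*(v')$ if $j$ is odd. By (3) it tends to zero if $j$ is even. The bounds above provide a summable majorant that does not depend on $\ell$. Dominated convergence gives

$$
\ell^\gamma G_\ell(y,y')\to c_0\sum_{k\ge0}\sum_{i=0}^k(T^iV)(y)\,((T^*)^{k-i}V^*)(y'),
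$$

which is (19). □

It follows that $h(z)=e^{\theta\cdot z}H(\hat z)$ is a positive harmonic function for $K^\infty$. Let $\mathcal P_z$ be the law of the $h$-transformed chain, whose kernel is $J(z,w)H(\hat w)/H(\hat z)$. Denote its additive component by $\mathcal X_n$.

**LEMMA 5.** *As $b\to\infty$, $\sup_y\mathcal P_{(0,y)}(\inf_n\mathcal X_n\le-b)\to0$.*

PROOF. The probability of at least $k$ boundary steps is $T^kH(y)/H(y)\le C\varrho^k$. Cut the path into pieces after each boundary step. Since $m>0$, we can choose $\delta\in(0,\varepsilon)$ with $\vartheta=Ee^{-\delta X_1}<1$.

If a piece has at least $n$ steps, its first $n-1$ steps belong to $Q$. By Lemma 1 and (3), the probability that a piece has at least $n$ steps, with additive displacement at most $-b$ after the $n$th, is at most

$$
C(1+nL)^N\vartheta^{\,n-1}e^{-\delta b}.
$$

This holds uniformly in the starting point of the piece. Summing over $n$ and over the first $k$ pieces gives

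$$
\mathcal P_{(0,y)}\Big(\inf_n\mathcal X_n\le-kb\Big)\le C\varrho^k+Cke^{-\delta b}.
$$

Choose $k$ large, and then $b$. □

## 6. Asymptotics of queueing networks

Let $S=\mathbb Z_+\times\hat S$, let $\blacktriangle=\{z\in\mathbb Z\times\hat S:z_0<L\}$ and let $\triangle=S\cap\blacktriangle$. The network is a Markov chain on $S$ with kernel $K$. We assume the following.

**A4.** $K(z,w)=K^\infty(z,w)$ for $z,w\notin\blacktriangle$. The bound on the jumps of $\hat z$ in A0, property A1 and the moment bound in A2 also hold for $K$ on $S$.

**A5.** $K$ has a stationary probability $\pi$.

Let $\eta(w)$ be the $\mathcal P_w$-probability of never visiting $\blacktriangle$, so that $\eta=0$ on $\blacktriangle$. Following [9], define

$$
f=\sum_{z\in\triangle}\pi(z)\sum_wK(z,w)h(w)\eta(w).
$$

**THEOREM 2.** *Assume A0–A5. Then $0<f\le\infty$ and, for every $y\in\hat S$,*

$$
\lim_{\ell\to\infty}\ell^{\,p+d/2}e^{\alpha\ell}\pi(\ell,y)=c_0\,f\,e^{-\beta\cdot y}H^*(y). \tag{21}
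$$

*The limit is finite if and only if*

$$
\sum_y\pi(0,y)e^{\beta\cdot y}H(y)<\infty. \tag{22}
$$

*In that case $\pi(\ell,y)\le C\ell^{-\gamma}e^{-\alpha\ell-\beta\cdot y}H^*(y)$ for all $\ell\ge L$ and all $y$.*

By (5), condition (22) holds if $\sum_y\pi(0,y)e^{\beta\cdot y}(1+|y|)^p<\infty$. In particular, it holds whenever every $\beta_i$ is negative. If (22) holds and every $\beta_i$ is positive, the uniform bound lets us sum (21) over $y$. The marginal law of the queue at node $0$ is then asymptotic to a constant times $\ell^{-\gamma}e^{-\alpha\ell}$.

PROOF OF THEOREM 2. We first show that

$$
c\sum_{z\in\triangle}\pi(z)h(z)\le f\le C\sum_{z\in\triangle}\pi(z)h(z). \tag{23}
$$

By A4 and Lemma 1,

$$
\sum_wK(z,w)h(w)(1+w_0)^\gamma\le Ch(z),\qquad z\in\triangle. \tag{24}
$$

This gives the upper bound in (23).

For the lower bound, put $\phi=h\eta$. It vanishes on $\triangle$ and satisfies $K\phi=\phi$ on $S\setminus\triangle$. Hence

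$$
K^n\phi=\phi+\sum_{j<n}K^j(1_\triangle K\phi).
$$

Since $(\pi1_\triangle)K^j\le\pi$, it follows that

$$
\sum_{z\in\triangle}\pi(z)K^n\phi(z)\le nf. \tag{25}
$$

By Lemma 5 there is an integer $b\ge L$ with $\eta(b,y)\ge1/2$ for all $y$. By A4, each $z\in\triangle$ has an $n\le bn_0$ with $K^n(z,(b,\hat z))\ge\varepsilon_0^b$. For that $n$, we have $K^n\phi(z)\ge ch(z)$. Summing (25) over $n\le bn_0$ proves (23).

Thus $f>0$. Stationarity and A4 show that $\pi(x,y)$ and $\pi(0,y)$ are comparable, uniformly in $x<L$ and $y$. So (23) also shows that $f<\infty$ is equivalent to (22).

Let $G^\blacktriangle$ be the Green function of $J$ restricted to the complement of $\blacktriangle$. As in [8, 9], we decompose a stationary path at its last visit to $\triangle$. For $\ell\ge L$ this gives

$$
e^{\alpha\ell+\beta\cdot y}\pi(\ell,y)=\sum_{z\in\triangle}\pi(z)\sum_{w\notin\blacktriangle}K(z,w)e^{\theta\cdot w}G^\blacktriangle(w,(\ell,y)). \tag{26}
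$$

Let $F(w,z)$ be the $J$-weight of the paths from $w$ that first enter $\blacktriangle$ at $z$. Then

$$
G^\blacktriangle(w,(\ell,y))=G(w,(\ell,y))-\sum_{z\in\blacktriangle}F(w,z)G(z,(\ell,y)),
$$

and

$$
\sum_{z\in\blacktriangle}F(w,z)H(\hat z)=H(\hat w)(1-\eta(w)).
$$

By (18), $\ell^\gamma G(z,(\ell,y))\le CH(\hat z)H^*(y)$ for all $z\in\blacktriangle$. So (19) and dominated convergence give

$$
\ell^\gamma G^\blacktriangle(w,(\ell,y))\to c_0H(\hat w)\eta(w)H^*(y). \tag{27}
$$

If $f=\infty$, then (21) follows from (26), (27) and Fatou's lemma. Suppose $f<\infty$. Since $\ell\le(1+w_0)(1+|\ell-w_0|)$, the bound (18) gives

$$
\ell^\gamma G^\blacktriangle(w,(\ell,y))\le C(1+w_0)^\gamma H(\hat w)H^*(y).
$$

By (23) and (24), this majorant is summable in (26). That proves the uniform bound, and dominated convergence proves (21). □

### 6.1. Sharpness of the bridge condition

If $\hat Jg\le g$ has a positive solution, then multiplying the rows of $\hat J$ indexed by $\partial$ by any factor less than one produces a matrix satisfying A3. So a kernel that has such a solution but fails A3 lies on the borderline of the bridge condition. Beyond the borderline, even the exponential rate in (1) is wrong.

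**PROPOSITION 3.** *Assume A0–A2, A4 and A5. If $\hat Jg\le g$ has no positive solution, then for every $y$,*

$$
\liminf_{\ell\to\infty}\ell^{-1}\log\pi(\ell,y)>-\alpha. \tag{28}
$$

PROOF. By the criterion of Vere-Jones, $\hat J^n(y,y)>1$ for some $n$. So a finite set of paths of length $n$ from $(0,y)$ to $\mathbb Z\times\{y\}$ has $J$-weight greater than one. The $k$-fold concatenations of these paths have exponentially large total weight and only $O(k)$ endpoints. Hence there is a finite set of paths of equal length, from $(0,y)$ to a single point $(x,y)$, with $J$-weight greater than one.

Their $K^\infty$-probability $\omega$ satisfies $e^{-\alpha x}<\omega\le1$, so $x>0$. When translated far enough to the right, these paths avoid $\blacktriangle$. Thus $\pi(\ell+x,y)\ge\omega\,\pi(\ell,y)$ for all large $\ell$. Since $\pi$ is everywhere positive, (28) follows. □

For nearest neighbor networks, both alternatives have explicit tests. Suppose that $L=1$ and that the step law of $K^\infty$ at $(x,y)$ depends only on the set $E=\{i:y_i=0\}$ of empty queues. Let $R^E$ be its moment generating function.

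**THEOREM 3.** *In this setting, assume A0–A2, A4 and A5.*

(a) *If $R^E(\theta)<1$ for every nonempty $E$, the conclusions of Theorem 2 hold.*

(b) *If $R^{\{i\}}(\theta)>1$ for some $i$, then (28) holds.*

PROOF. For (a), take $g\equiv1$ in A3.

For (b), suppose that $g>0$ and $\hat Jg\le g$. Start at a point $y$ with $y_i=0$ and all other coordinates large. Consider the paths that stop at the first positive time when the $i$th coordinate is zero, and that do so within $r$ steps. The first step has total weight $R^{\{i\}}(\theta)$, and a centered nearest neighbor walk on $\mathbb Z$ is recurrent. So for a large fixed $r$, these paths have total weight at least some $\omega>1$.

If the other coordinates of $y$ exceed $kr$, we can repeat this $k$ times. Lemma 1, which does not use A3, then gives

$$
g(y)\ge\omega^k\min_{|y'-y|\le kr}g(y')\ge c\,\omega^k(1+kr)^{-N}g(y).
$$

This is impossible for large $k$. Hence Proposition 3 applies. □

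## 7. Modified Jackson networks

### 7.1. Definitions

Consider an open Jackson network with nodes $0,\dots,d$. Node $i$ has exogenous arrival rate $\bar\lambda_i$ and service rate $\mu_i$. A customer leaving it goes to node $j\ne i$ with probability $r_{ij}$ and leaves the network with probability $r_{i*}$. Let $\lambda_i$ solve the traffic equations. We assume that every $\lambda_i$ is positive and that $\rho_i=\lambda_i/\mu_i<1$ for $i\ge1$.

We modify the network so that each idle server $i\ge1$ adds $\delta_i\ge0$ to the service rate at node $0$. For $d=1$ this is the network of [9]. We assume that the modified network is stable, and uniformize it at a rate larger than every total jump rate.

This gives the setting of Theorem 3. Property A1 holds for both $K$ and $K^\infty$, because a single customer can be routed from outside to any node, and from any node to the outside. Put

$$
\chi_i(\theta)=e^{-\theta_i}\Big(r_{i*}+\sum_{j\ne i}r_{ij}e^{\theta_j}\Big)-1,\qquad
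M(\theta)=\sum_{i=0}^d\big(\bar\lambda_i(e^{\theta_i}-1)+\mu_i\chi_i(\theta)\big).
$$

Up to a common positive factor, $R^+-1$ equals $M$, and $R^E-1$ equals

$$
M+\sum_{i\in E}(\delta_i\chi_0-\mu_i\chi_i). \tag{29}
$$

The function $M$ is strictly convex and tends to infinity. Let $\theta=(\alpha,\beta)$ maximize $\theta_0$ over $\{M\le0\}$. This point satisfies (2).

If $\alpha$ were zero, the interior drift $\nabla M(0)$ would be a nonnegative multiple of $(1,0,\dots,0)$. Then $\mu_i\le\bar\lambda_i+\sum_{j\ne i}\mu_jr_{ji}$ for all $i$. Iterating gives $\mu_i\le\lambda_i$, contrary to $\rho_1<1$. So $\alpha>0$ and A2 holds.

### 7.2. Asymptotics in the bridge case

**COROLLARY 1.** *Suppose that*

$$
\delta_i\chi_0(\theta)<\mu_i\chi_i(\theta),\qquad 1\le i\le d. \tag{30}
$$

*Then the conclusions of Theorem 2 hold. If also $r_{0*}=1$ and $\rho_ie^{\beta_i}<1$ for all $i\ge1$, then $f<\infty$. If instead one inequality in (30) is strictly reversed, then (28) holds.*

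PROOF. The first and last assertions follow from (29) and Theorem 3. If $r_{0*}=1$, nodes $1,\dots,d$ form an ordinary Jackson network. Thus $\pi(0,y)\le\prod_i\rho_i^{y_i}$, and (22) follows from (5). □

In the next two examples, node $0$ exchanges no customers with the other nodes and $\lambda_0<\mu_0$. Its queue is dominated by a stable $M/M/1$ queue, so the network is stable.

*Coupled processors.* Suppose there is no routing. Then $e^{\beta_i}=\rho_i^{-1/2}$, and $\alpha$ is the positive root of

$$
\lambda_0(e^\alpha-1)+\mu_0(e^{-\alpha}-1)=\sum_{i=1}^d(\sqrt{\mu_i}-\sqrt{\lambda_i})^2.
$$

The matrix $\Sigma$ is diagonal, so $u(\xi)=\xi_1\cdots\xi_d$ and $p=d$. If $\delta_i(1-e^{-\alpha})>\mu_i-\sqrt{\lambda_i\mu_i}$ for all $i\ge1$, then

$$
\sum_y\pi(\ell,y)\sim C\ell^{-3d/2}e^{-\alpha\ell}.
$$

*A continuum of exponents.* Let $d=2$. Give nodes $1$ and $2$ the same exogenous rate $\bar\lambda$ and service rate $\mu$, and let $r_{12}=r_{21}=r\in[0,1)$. Write their common load as $\bar\lambda/(\mu(1-r))=\omega^2$, where $0<\omega<1$. Solving (2) gives $e^{\beta_1}=e^{\beta_2}=1/\omega$ and

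$$
\lambda_0(e^\alpha-1)+\mu_0(e^{-\alpha}-1)=2\mu(1-r)(1-\omega)^2.
$$

Thus $\rho_ie^{\beta_i}=\omega<1$. Condition (30) reads $\delta_i(1-e^{-\alpha})>\mu(1-r)(1-\omega)$, which holds for large $\delta_i$.

The twisted Markovian steps $\pm(1,0)$ and $\pm(0,1)$ each have rate $\mu(1-r)\omega$. The steps $\pm(1,-1)$ each have rate $\mu r$. The correlation is therefore $-r/(r+(1-r)\omega)$, and

$$
\gamma=1+\frac{\pi}{\arccos\big(r/(r+(1-r)\omega)\big)}.
$$

As $r$ runs through $[0,1)$ with $\omega$ fixed, $\gamma$ takes every value in $[3,\infty)$.

For instance, take $\lambda_0=2$, $\mu_0=3$, $\bar\lambda=1$, $\mu=\delta_1=\delta_2=8$ and $r=1/2$. Then

$$
\sum_y\pi(\ell,y)\sim C\,3^{-\ell}\,\ell^{-1-\pi/\arccos(2/3)}.
$$

Here $\gamma\approx4.735$. It is irrational, because the only rational cosines of rational multiples of $\pi$ are $0$, $\pm1/2$ and $\pm1$.

## 8. A comparison with existing results

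Flatto and Hahn [7] solved the bathroom, or fork-join, problem with two queues by complex variable methods, and Section 8 of [9] recovers their bridge asymptotics. Consider the same model with $d+1$ queues. Groups arrive at rate $\nu$ and send one customer to each queue. Queue $i$ is served at rate $\mu_i>\nu$, for $0\le i\le d$. Let $t$ be the largest positive root of

$$
(d+1)t+\nu\mu_0\mu_1\cdots\mu_d\,t^{-d-1}=\nu+\mu_0+\dots+\mu_d. \tag{31}
$$

**COROLLARY 2.** *If $t>\max_{i\ge1}\mu_i$, there is a $C\in(0,\infty)$ such that, for every $y$,*

$$
\pi(\ell,y)\sim C\,\ell^{-\gamma_d}\Big(\frac{\nu\mu_1\cdots\mu_d}{t^{d+1}}\Big)^{\ell}H^*(y)\prod_{i=1}^d\Big(\frac t{\mu_i}\Big)^{y_i}.
$$

*The exponent $\gamma_d$ depends only on $d$, with $\gamma_1=3/2$ and $\gamma_2=5/2$. The hypothesis holds, in particular, when $\mu_0>\mu_1=\dots=\mu_d$. If $t<\max_{i\ge1}\mu_i$, the exponential decay is strictly slower than the one displayed.*

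PROOF. Each queue on its own is a stable $M/M/1$ queue, so $\pi$ exists. After uniformization we are in the setting of Theorem 3. Property A1 holds because an arrival followed by services at all the other queues adds one customer to any chosen queue. Up to a positive factor, $R^+-1$ equals

$$
\nu(e^{\theta_0+\dots+\theta_d}-1)+\sum_{i=0}^d\mu_i(e^{-\theta_i}-1).
$$

With $t=\nu e^{\theta_0+\dots+\theta_d}$, the equations (2) become (31) together with

$$
e^{\beta_i}=\mu_i/t,\qquad e^\alpha=t^{d+1}/(\nu\mu_1\cdots\mu_d).
$$

The largest root corresponds to the maximum of $\theta_0$ over $\{R^+\le1\}$. This maximum is positive because $\nu<\mu_0$.

At this point, $R^E-1$ is a positive multiple of $\sum_{i\in E}(\mu_i-t)$, so Theorem 3 applies in both cases. In the bridge case every $\beta_i$ is negative, so (22) holds.

The twisted arrivals and the twisted services at queues $1,\dots,d$ all have rate $t$. Hence all correlations in $\Sigma$ equal $1/2$, and $p$ depends only on $d$. For $d=2$, $p=\pi/\arccos(-1/2)=3/2$.

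Finally, let $\mu_1=\dots=\mu_d=\mu<\mu_0$. The left side of (31) minus the right side, evaluated at $\mu$, is $(\mu-\nu)(\mu-\mu_0)/\mu<0$. So the largest root exceeds $\mu$. □

For four queues, the cone cuts out the spherical triangle with all angles $2\pi/3$. Its principal eigenvalue is $5.1591\ldots$ [3], which gives $\gamma_3\approx3.326$. For two queues, the substitution $z=e^\alpha$ turns (31) into

$$
4\nu\mu_1z^3=((\nu+\mu_0+\mu_1)z-\mu_0)^2.
$$

This is equation (58) of [9], so the rate and the exponent agree with [7, 9].

Theorem 4 of [9] allows an abstract Markovian state space, but it leaves the Green function unevaluated. It assumes a harmonic function, uniform bounds on ratios of Green functions (condition B1 there) and a positive escape probability (condition B2 there). For the networks considered here, Theorem 1 and inequality (23) supply all three. The summability condition B4 of [9] is our (22), and Theorem 2 shows that it cannot be weakened. For $d=1$ we recover the exponent $3/2$ of [9], which also appears in [11, 13, 14, 19]. The new cases are those with $d\ge2$.
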